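\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\id}{\textup{id}}
\newcommand{\Is}{\textup{Isom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Eucl}{\textup{Eucl-rk}}
\newcommand{\CAT}{\textup{CAT}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\Fix}{\textup{Fix}}
\newcommand{\Min}{\textup{Min}}
\newcommand{\B}{\overline{B}}

\title[Stability of the Euclidean factor by counting]{Stability of the Euclidean factor of CAT$(0)$-spaces: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

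\begin{abstract}
We give a short proof of a theorem of Cavallucci: along a Gromov-Hausdorff convergent sequence of proper, geodesically complete CAT$(0)$-spaces with closed, totally disconnected, unimodular, uniformly cocompact groups of isometries, the dimension of the Euclidean factor is eventually equal to that of the limit. We shrink the Euclidean factor of the limit, apply the finitary form of the polynomial growth theorem, and count cosets. No limit group and no theory of collapsing are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Euclidean rank} $\Eucl(X)$ of a proper CAT$(0)$-space $X$ is the largest $k$ such that $X$ is isometric to a product $\R^k\times Y$. This note contains a new proof of the following theorem of N.~Cavallucci \cite{Cav23b}.

\begin{theorem}
\label{theo-discrete}
Let $X_\infty$ be the pointed Gromov-Hausdorff limit of proper, geodesically complete $\CAT(0)$-spaces $X_j$. If every $X_j$ has a discrete, $D_0$-cocompact group of isometries, then $\Eucl(X_j)=\Eucl(X_\infty)$ for all large $j$.
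\end{theorem}

A group is $D_0$-cocompact when the quotient space has diameter at most $D_0$. The case of nonsingular groups, which includes the torsion-free ones, had been settled by Cavallucci and Sambusetti, see \cite{CS23} and \cite[Corollary 4.18]{CS24}. Theorem \ref{theo-discrete} is obtained in \cite{Cav23b} from a more general statement, and this is the one we prove.

\begin{theorem}
\label{theo-td}
Let $X_\infty$ be the pointed Gromov-Hausdorff limit of proper, geodesically complete $\CAT(0)$-spaces $X_j$. If every $X_j$ has a closed, totally disconnected, unimodular, $D_0$-cocompact group of isometries $G_j$, then $\Eucl(X_j)=\Eucl(X_\infty)$ for all large $j$.
\end{theorem}

The proof in \cite{Cav23b} first identifies the Euclidean rank with an algebraic invariant of the group, by means of the structure theory of Caprace and Monod \cite{CM09,CM19}. It then transfers an almost abelian subgroup from a limit group back to the groups $G_j$. The transfer rests on the convergence theory of \cite{Cav23a}: the actions can be replaced by non-collapsing ones, the limit group is then totally disconnected and unimodular, and limits of elliptic isometries are elliptic.

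We use none of these results. Their place is taken by the following elementary inequality, which concerns a single space. A set is \emph{$r$-separated} if its points are at mutual distance larger than $r$.

\begin{theorem}
\label{theo-count}
Let $X$ be a proper, geodesically complete $\CAT(0)$-space, let $x\in X$, and let $G<\Is(X)$ be closed, unimodular and $1$-cocompact. Let $\Lambda<G$ act by translations on a flat of dimension at most $N\in\N$, and let $W\subseteq X$ be an $8$-separated set of diameter at most $R$. If
$$\{g\in G : d(gx,W)\leq 3N+4\}$$
meets at most $M$ left cosets of $\Lambda$, then
$$\#W\leq M!\,(2R+17)^{\Eucl(X)}.$$
\end{theorem}

The assumption on cosets is what distinguishes a Euclidean factor from an arbitrary flat.

\begin{example}
Let $\mathcal{T}$ be the Cayley tree of the free group $\langle a,b\rangle$, let $G=\Z\times\langle a,b\rangle$ act on $\R\times\mathcal{T}$, and let $x=(0,\id)$. Both $\Z$ and $\langle a\rangle$ translate a line through $x$. The elements sending $x$ within a given distance of the first line lie in finitely many left cosets of $\Z$. Those sending $x$ within distance $1$ of the second line meet the infinitely many cosets $a^ib\langle a\rangle$.
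\end{example}

Here is how Theorem \ref{theo-td} follows. Write $X_\infty=\R^k\times Y$ with $k=\Eucl(X_\infty)$, and divide the metric of $\R^k$ by a large number $L$. The new metric is still invariant under $\Is(X_\infty)$, and the new space is isometric to the old one, so its covering numbers do not depend on $L$. Consequently the elements of $G_j$ which are short for the new metric satisfy a polynomial growth bound at one scale, uniformly in $L$. They provide a group $\Lambda$ to which Theorem \ref{theo-count} applies, with $W$ a grid of $L^k$ points, $R$ proportional to $L$, and $M,N$ independent of $L$. This forces $\Eucl(X_j)\geq k$.

The passage from the growth bound to $\Lambda$ uses our only deep ingredient. It is the finitary polynomial growth theorem of Breuillard, Green and Tao \cite{BGT12}, in the form for vertex-transitive graphs which Tessera and Tointon \cite{TT21} derived from \cite{BGT12} and from the work of Carolino \cite{Car15}. This is a statement about abstract graphs, involving neither curvature nor convergence. An ingredient of the same kind underlies the original proof, since \cite{Cav23a} starts from an extension of the Margulis lemma of \cite{BGT12} to totally disconnected groups. Everything else we need is standard or is proved below.

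Two ideas are borrowed. Shrinking the Euclidean directions is the device behind the classical proofs of the theorems of Bieberbach and Auslander, see \cite[Chapter VIII]{Rag72}. Producing a Euclidean factor from a chain of subgroups whose rank stabilizes is the method of the splitting theorems for collapsed actions in \cite{CS23,Cav23a}, and the link between commensurated abelian subgroups and Euclidean factors goes back to \cite{CM19}. What we add is the use of the growth theorem for the shrunk metric, together with the count in Theorem \ref{theo-count}, which bounds the dimension of the resulting factor from below.

\section{Notation and known facts}

The material of this section is known. We include the proofs of the lemmas because they are short.

\subsection{$\CAT(0)$-spaces, coverings and isometries}
\label{subsec-CAT}

Our reference is \cite{BH99}. In this subsection $X$ is a proper CAT$(0)$-space which is \emph{geodesically complete}, meaning that all geodesic segments extend to lines. A \emph{flat} is a subset isometric to some $\R^m$, $m\geq 0$. We use the following standard facts.
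\begin{itemize}
\item[(a)] A group of isometries with a bounded orbit fixes the circumcenter of that orbit \cite[II.2.7, II.2.8]{BH99}.
\item[(b)] The union of the flats at finite Hausdorff distance from an $m$-dimensional flat, called its \emph{parallel set}, is closed, convex and isometric to a product $\R^m\times Z$; see \cite[II.2.12--II.2.15]{BH99} or \cite[\S 2.3.3]{KL97}.
\item[(c)] There is a splitting $X=\R^k\times Y$ with $k=\Eucl(X)$ and $\Is(X)=\Is(\R^k)\times\Is(Y)$ \cite[II.6.15]{BH99}.
\end{itemize}
An isometry $g$ is \emph{semisimple} if $\ell(g)=\inf_y d(y,gy)$ is attained, and $\Min(g)$ is the set where this happens. The restriction of a semisimple isometry to a non-empty, closed, convex, invariant subset is semisimple \cite[II.6.2]{BH99}.

A closed subgroup $G<\Is(X)$ is locally compact for the compact-open topology. We write $G_x$ for the stabilizer of $x$ and
$$\Sigma_r(x)=\{g\in G : d(x,gx)\leq r\}.$$
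For $r>0$ this is a compact, symmetric neighbourhood of the identity. If $G$ is $1$-cocompact then every point is within distance $1$ of a point of $Gx$. Cutting the segments $[x,gx]$ into pieces of length at most $1$, one sees that in this case $\Sigma_3(x)$ generates $G$.

The next two lemmas come from Caprace and Monod, see \cite[Proposition 1.5, Theorem 6.1 and Corollary 6.3]{CM09}.

\begin{lemma}
\label{lemma-convex}
Let $C\subseteq X$ be closed and convex and let $y\in X$. If $d(z,C)\leq 1$ for all $z\in\B(y,1)$, then $y\in C$.
\end{lemma}
\begin{proof}
Otherwise let $c\neq y$ be the projection of $y$ to $C$, and prolong $[c,y]$ beyond $y$ by a segment $[y,z]$ of length $1$. The convex function $d(\cdot,C)$ has slope $1$ along $[c,y]$, so $d(z,C)\geq d(y,C)+1>1$.
\end{proof}

\begin{lemma}
\label{lemma-td}
Let $G<\Is(X)$ be closed, totally disconnected and cocompact. Then bounded subsets of $G$-orbits are finite, and all elements of $G$ are semisimple.
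\end{lemma}
\begin{proof}
Let $y\in X$. By van Dantzig's theorem $G$ has a compact open subgroup $U$ which moves each $z\in\B(y,1)$ by at most $1$. The circumcenter of $Uz$ is fixed by $U$ and lies within distance $1$ of $z$. Lemma \ref{lemma-convex} gives $y\in\Fix(U)$, so $G_y$ is open. Hence each compact set $\Sigma_r(y)$ meets finitely many left cosets of $G_y$, which is the first claim.

Let $g\in G$ and choose $y_i$ with $d(y_i,gy_i)\to\ell(g)$. After passing to a subsequence, there are $h_i\in G$ such that $h_iy_i$ converges to a point $y$. The conjugates $g_i=h_igh_i^{-1}$ satisfy $d(y,g_iy)\to\ell(g)$. By the first claim these distances take finitely many values. So $d(y,g_iy)=\ell(g)$ for large $i$, and $h_i^{-1}y\in\Min(g)$.
\end{proof}

Given a basepoint $x\in X$, let $\Cov(R,r)$ be the least number of closed balls of radius $r$ which cover $\B(x,R)$. The following is the usual doubling property of geodesically complete spaces, compare \cite{LN19}.

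\begin{lemma}
\label{lemma-doubling}
There is $\alpha=\alpha(X,x)\geq 0$ such that $\Cov\left(1,\frac{1}{9n}\right)\leq n^\alpha$ for all integers $n\geq 2$.
\end{lemma}
\begin{proof}
Put $P=\Cov(3,\frac14)$, and let $p\in\B(x,2)$ and $0<t\leq 1$. The ball $\B(p,1)$ is covered by $P$ balls of radius $\frac12$ centered in it. The contraction of ratio $t$ along the geodesics issuing from $p$ is $t$-Lipschitz, and it maps $\B(p,1)$ onto $\B(p,t)$ by geodesic completeness. So $\B(p,t)$ is covered by $P$ balls of radius $\frac t2$ centered in it. We iterate this starting from $\B(x,1)$. All centers stay in $\B(x,2)$, and we get $\Cov(1,2^{-i})\leq P^i$ for every $i$. Since $\lceil\log_2 9n\rceil\leq 6\log_2 n$, we can take $\alpha=6\log_2P$.
\end{proof}

\subsection{Gromov-Hausdorff limits}
\label{subsec-GH}

Suppose that proper, geodesically complete CAT$(0)$-spaces $(X_j,x_j)$ converge in the pointed Gromov-Hausdorff sense to $(X_\infty,x_\infty)$. As usual the limit is taken to be complete, and it is then proper, geodesically complete and CAT$(0)$. The convergence is realized by maps $f_j\colon X_j\to X_\infty$ with $f_j(x_j)=x_\infty$. We write $p_j\to p$ if $d(x_j,p_j)$ is bounded and $f_j(p_j)$ tends to $p$. Every $p\in X_\infty$ is such a limit, and for every $R$
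$$\sup_{p,q\in\B(x_j,R)}\big\vert d(f_j(p),f_j(q))-d(p,q)\big\vert\longrightarrow 0.$$
By the Arzel\`a-Ascoli argument, isometries $g_j\in\Is(X_j)$ with $d(x_j,g_jx_j)$ bounded converge along a subsequence to some $g\in\Is(X_\infty)$, in the sense that $p_j\to p$ implies $g_j^{\pm1}p_j\to g^{\pm1}p$.

\subsection{Groups of small growth}

For a vertex-transitive graph, $\beta(n)$ denotes the number of vertices in a closed ball of radius $n$. The next statement is contained in items (i)--(iii) of the cited result, taken with $\lambda=\frac12$.

\begin{prop}[{\cite[Corollary 2.4]{TT21}}]
\label{prop-TT}
For every $\alpha\geq0$ there are integers $n=n(\alpha)\geq2$ and $N=N(\alpha)\geq 1$ with the following property. Let a group $Q$ act by automorphisms, and transitively on the vertices, on a connected, locally finite graph with $\beta(n)\leq n^\alpha\beta(1)$. Then $Q$ has a normal subgroup $H$ with finite orbits such that $Q/H$ has a nilpotent subgroup of index at most $N$ generated by at most $N$ elements.
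\end{prop}

In \cite{TT21} the action is faithful; in general one takes the preimage in $Q$ of the normal subgroup given there. We turn nilpotent groups into flats by the induction used for the Flat Torus Theorem \cite[II.7.1]{BH99}.

\begin{lemma}
\label{lemma-nilpotent}
Let a nilpotent group generated by at most $N$ elements act by semisimple isometries on a complete $\CAT(0)$-space. Then it acts by translations on an invariant flat of dimension at most $N$.
\end{lemma}
\begin{proof}
The group, call it $\Gamma$, has a finite central series with cyclic factors. We find a flat on which it acts by translations by induction on the length of the series; for the trivial group we take a point. Let $\langle z\rangle$ be the smallest non-trivial term. Since $z$ is central, $\Gamma$ preserves $\Min(z)$. By \cite[II.6.8]{BH99} we have $\Min(z)=Z\times\R^e$, with $e=0$ if $\ell(z)=0$ and $e=1$ otherwise, and $\Gamma$ preserves the splitting and acts on $\R^e$ by translations. The action on $Z$ factors through $\Gamma/\langle z\rangle$ and is semisimple \cite[II.6.9]{BH99}. Induction gives a flat $F\subseteq Z$, and $\Gamma$ acts by translations on $F\times\R^e$. The affine span of an orbit in this flat has dimension at most $N$.
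\end{proof}

\begin{prop}
\label{prop-flat}
Let $\alpha,n,N$ be as in Proposition \ref{prop-TT}. Let $X$ be a proper, geodesically complete $\CAT(0)$-space, let $x\in X$, and let $G<\Is(X)$ be closed, totally disconnected and cocompact. Let $S\subseteq G$ satisfy $\id\in S=S^{-1}=SG_x$, with $Sx$ bounded. If $S^n$ is covered by at most $n^\alpha$ left translates of $S$, then a subgroup $\Lambda$ of index at most $N$ in $\langle S\rangle$ acts by translations on a flat of dimension at most $N$.
\end{prop}
\begin{proof}
Let $Q=\langle S\rangle$, and join distinct points $gx,hx$ of $Qx$ by an edge when $g^{-1}h\in S$. This is well defined because $S=G_xSG_x$. We get a connected graph on which $Q$ acts transitively, and its ball of radius $i$ about $x$ is $S^ix$. The graph is locally finite by Lemma \ref{lemma-td}, and $\beta(n)\leq n^\alpha\beta(1)$ by assumption. Let $H$ be given by Proposition \ref{prop-TT}. As $Hx$ is finite, the closed convex set $\Fix(H)\subseteq X$ is non-empty. The group $Q/H$ acts on it by semisimple isometries, again by Lemma \ref{lemma-td}. We apply Lemma \ref{lemma-nilpotent} to the nilpotent subgroup of $Q/H$, and let $\Lambda$ be its preimage in $Q$.
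\end{proof}

\section{The proof of Theorem \ref{theo-count}}

\begin{proof}[Proof of Theorem \ref{theo-count}]
We may assume $W\neq\emptyset$. Let $F$ be the flat on which $\Lambda$ acts by translations, let $p$ be the projection of $x$ to $F$, and put $\Sigma=\Sigma_3(x)$. For $i\geq0$ consider the pointwise stabilizer of $\Sigma^i\Lambda/\Lambda\subseteq G/\Lambda$, that is
$$\Lambda_i=\bigcap_{s\in\Sigma^i}s\Lambda s^{-1}.$$
Then $\Lambda=\Lambda_0\supseteq\Lambda_1\supseteq\cdots$, and $s\Lambda_{i+1}s^{-1}\subseteq\Lambda_i$ for all $s\in\Sigma$. Let $F_i\subseteq F$ be the affine span of $\Lambda_ip$. As $\Lambda_i$ acts by translations, $F_i$ is at finite Hausdorff distance from $\Lambda_ip$. The flats $F_i$ decrease and have dimension at most $N$, so we can fix $i\leq N$ with $F_i=F_{i+1}$. Let $m=\dim F_i$.

\smallskip
\noindent\textbf{Step 1:} \emph{$m\leq\Eucl(X)$.}\\
For $s\in\Sigma$ the set $s\Lambda_{i+1}p\subseteq\Lambda_isp$ lies within distance $d(p,sp)$ of $F_i$. Hence $sF_i=sF_{i+1}$ lies in a bounded neighbourhood of $F_i$. Since $\Sigma$ is symmetric and generates $G$, all the flats $gF_i$, $g\in G$, are at finite Hausdorff distance from $F_i$. The parallel set of $F_i$ therefore contains $Gp$, and by Lemma \ref{lemma-convex} it is the whole of $X$. So $X$ splits off $\R^m$.

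\smallskip
For each $w\in W$ choose $g_w\in G$ with $d(g_wx,w)\leq1$, and put
$$A=\bigcup_{w\in W}g_w\Sigma.$$
The elements of $g_w\Sigma$ send $x$ into $\B(w,4)$. So the union is disjoint, and $Ax$ has diameter at most $R+8$.

\smallskip
\noindent\textbf{Step 2:} \emph{$A$ meets at most $M!$ left cosets of $\Lambda_i$.}\\
Every $g\in A\Sigma^i$ satisfies $d(gx,W)\leq 3N+4$, so $A\Sigma^i\Lambda/\Lambda$ has at most $M$ elements. Each $a\in A$ defines by left multiplication an injection of $\Sigma^i\Lambda/\Lambda$ into this set. There are at most $M!$ such injections, and if $a$ and $b$ define the same one then $a^{-1}b\in\Lambda_i$.

\smallskip
\noindent\textbf{Step 3:} \emph{for $a\in A$, the set $A\cap a\Lambda_i$ is covered by at most $(2R+17)^m$ left translates of $\Sigma_1(p)$.}\\
An element $g$ of $a^{-1}A\cap\Lambda_i$ moves $x$ by at most $R+8$. The projection to $F$ is $1$-Lipschitz and commutes with $g$, so $gp$ lies in the ball of $F_i\cong\R^m$ with center $p$ and radius $R+8$. Take a maximal family $h_1,\dots,h_t\in a^{-1}A\cap\Lambda_i$ such that the points $h_lp$ are at mutual distance larger than $1$. Comparing Euclidean volumes gives $t\leq(2R+17)^m$. By maximality the sets $ah_l\Sigma_1(p)$ cover $A\cap a\Lambda_i$.

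\smallskip
To conclude, let $\mu$ be a Haar measure on $G$ and choose $h\in G$ with $d(p,hx)\leq1$. Then $\Sigma_1(p)\subseteq\Sigma_3(hx)=h\Sigma h^{-1}$, so $\mu(\Sigma_1(p))\leq\mu(\Sigma)$ by unimodularity. Steps 2 and 3 give
$$\#W\cdot\mu(\Sigma)=\mu(A)\leq M!\,(2R+17)^m\,\mu(\Sigma).$$
Since $0<\mu(\Sigma)<+\infty$, the theorem follows from Step 1.
\end{proof}

\section{The proofs of Theorems \ref{theo-td} and \ref{theo-discrete}}

\begin{proof}[Proof of Theorem \ref{theo-td}]
Rescaling all the spaces by one constant, we assume that every $G_j$ is $1$-cocompact. Let $x_j$, $x_\infty$ and $f_j$ be as in Section \ref{subsec-GH}. Write $X_\infty=\R^k\times Y$ as in fact (c) of Section \ref{subsec-CAT}, with $k=\Eucl(X_\infty)$ and $x_\infty=(0,y_\infty)$.

Suppose that $X_j=\R^{k+1}\times Z_j$ for infinitely many $j$. The factors $Z_j$, which embed isometrically in $X_j$ through $x_j$, then converge along a subsequence, and $X_\infty$ splits off $\R^{k+1}$. This is impossible, so $\Eucl(X_j)\leq k$ for large $j$. It remains to prove the opposite inequality, for which we may assume $k\geq1$.

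We first fix the constants. Covering numbers always refer to $(X_\infty,x_\infty)$. Let $\alpha$ be given by Lemma \ref{lemma-doubling} for this space, let $n=n(\alpha)$ and $N=N(\alpha)$ be given by Proposition \ref{prop-TT}, and put
$$r=\frac1{3n},\qquad \rho=9k+3N+5,\qquad M=N\cdot\Cov\left(\rho,\frac r3\right).$$
Only now we choose an integer $L\geq1$, so large that
\begin{equation}
\label{eq-L}
L^k>M!\,(18kL+17)^{k-1}.
\end{equation}
Define a second metric on $X_\infty=\R^k\times Y$ by
$$d_L\big((u,y),(u',y')\big)^2=L^{-2}\Vert u-u'\Vert^2+d(y,y')^2.$$
It satisfies $d_L\leq d\leq L\,d_L$, and by (c) it is invariant under $\Is(X_\infty)$. The map $(u,y)\mapsto(u/L,y)$ is an isometry from $(X_\infty,d_L)$ to $(X_\infty,d)$ fixing $x_\infty$, so \emph{the two metrics have the same covering numbers}. For $g\in G_j$ and $t>0$ put
$$\vert g\vert=d_L\big(x_\infty,f_j(gx_j)\big),\qquad T_j(t)=\{g\in G_j : \vert g\vert\leq t,\ d(x_j,gx_j)\leq Lt\}.$$
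Notice that $T_j(t)$ contains the identity and is a union of left cosets of the stabilizer of $x_j$. From here on only $j$ varies, and $o(1)$ denotes a quantity tending to $0$ as $j\to+\infty$.

\smallskip
\noindent\textbf{Step 1:} \emph{for every fixed $R$ we have, uniformly over $g,h\in G_j$ moving $x_j$ by at most $R$,}
\begin{equation}
\label{eq-invariance}
\vert g^{-1}h\vert=d_L\big(f_j(gx_j),f_j(hx_j)\big)+o(1).
\end{equation}
Otherwise there are, along a subsequence, such elements $g_j,h_j$ for which the difference between the two distances stays away from $0$. We may assume that they converge to isometries $g,h$ of $X_\infty$. The two distances then tend to $d_L(x_\infty,g^{-1}hx_\infty)$ and $d_L(gx_\infty,hx_\infty)$. These are equal because $g$ preserves $d_L$, a contradiction.

Taking $h=\id$ in \eqref{eq-invariance}, and then using the triangle inequality, we get with the same uniformity
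\begin{equation}
\label{eq-norm}
\vert g^{-1}\vert=\vert g\vert+o(1),\qquad \vert gh\vert\leq\vert g\vert+\vert h\vert+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 2:} \emph{for fixed $t$ and large $j$, the set $T_j(t)$ is covered by at most $\Cov(t,\frac r3)$ left translates of $T_j(r)$.}\\
The points $f_j(gx_j)$, $g\in T_j(t)$, lie in the closed $d_L$-ball of radius $t$ about $x_\infty$. Cover it by $\Cov(t,\frac r3)$ closed $d_L$-balls of radius $\frac r3$. If $g,h\in T_j(t)$ give points of the same small ball, then \eqref{eq-invariance} and $d\leq L\,d_L$ yield
$$\vert g^{-1}h\vert\leq\tfrac23r+o(1),\qquad d(x_j,g^{-1}hx_j)=d(gx_j,hx_j)\leq\tfrac23Lr+o(1).$$
So $h\in gT_j(r)$ when $j$ is large, and one translate for each small ball suffices.

\smallskip
\noindent\textbf{Step 3:} \emph{for large $j$ there is $\Lambda_j<G_j$, acting by translations on a flat of dimension at most $N$, such that $T_j(\rho)$ meets at most $M$ left cosets of $\Lambda_j$.}\\
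The set $S_j=T_j(r)^{-1}T_j(r)$ is symmetric, contains $T_j(r)$ and is a union of left cosets of the stabilizer of $x_j$. Moreover $S_jx_j$ is bounded. An element of $S_j^n$ is a product of $2n$ elements of $T_j(r)\cup T_j(r)^{-1}$, and $2nr<1$. By \eqref{eq-norm} it follows that $S_j^n\subseteq T_j(1)$ for large $j$. By Step 2, the set $S_j^n$ is then covered by at most $\Cov(1,\frac1{9n})\leq n^\alpha$ left translates of $S_j$. Proposition \ref{prop-flat} provides a subgroup $\Lambda_j$ of index at most $N$ in $\langle S_j\rangle$ which acts by translations on a flat of dimension at most $N$. By Step 2 again, $T_j(\rho)$ meets at most $\Cov(\rho,\frac r3)$ left cosets of $\langle S_j\rangle$, hence at most $M$ left cosets of $\Lambda_j$.

\smallskip
\noindent\textbf{Step 4:} \emph{$\Eucl(X_j)\geq k$ for large $j$.}\\
Consider the grid $W=\{9,18,\dots,9L\}^k\times\{y_\infty\}\subseteq X_\infty$. Its $L^k$ points are at mutual distance at least $9$ and less than $9kL$. Their distance from $x_\infty$ is at most $9kL$ for $d$ and at most $9k$ for $d_L$. For each $w\in W$ choose $w_j\in X_j$ with $w_j\to w$, and let $W_j$ be the set of these points. For large $j$ it is an $8$-separated set of $L^k$ points, of diameter at most $9kL$.

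If $g\in G_j$ satisfies $d(gx_j,W_j)\leq3N+4$ then, since $d_L\leq d$,
$$\vert g\vert\leq9k+3N+4+o(1),\qquad d(x_j,gx_j)\leq9kL+3N+4+o(1).$$
So for large $j$ all these elements belong to $T_j(\rho)$. By Step 3 we can apply Theorem \ref{theo-count} to $\Lambda_j$ and $W_j$, and we obtain
$$L^k\leq M!\,(18kL+17)^{\Eucl(X_j)}.$$
In view of \eqref{eq-L}, this implies $\Eucl(X_j)\geq k$.
\end{proof}

Discrete subgroups of $\Is(X_j)$ are closed, totally disconnected and unimodular, so Theorem \ref{theo-discrete} is proved as well.

\end{document}
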